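# A short proof of Lundman's theorem on jets and Cayley polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Anders Lundman describes the smooth polarized toric varieties that generate $k$-jets at every point and $(k+1)$-jets at no point: their polytopes are the smooth Cayley polytopes of order $k$ with no edge shorter than $k$. We give a direct proof, whose only input from toric geometry is the monomial basis of the space of sections. The main step is to fit boxes into the polytope and to write down one section for each box. We also recover the characterization by Seshadri constants, and show that the Cayley polytopes in question are strict in every dimension.

## 1. Introduction

The local positivity of a line bundle $\mathscr L$ at a point $x$ of a smooth projective variety $X$ can be measured by how far the Taylor expansion of a global section at $x$ can be prescribed. One calls $\mathscr L$ *$k$-jet spanned* at $x$ if the map
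$$
j^k_x:H^0(X,\mathscr L)\to H^0(X,\mathscr L\otimes \mathscr O_X/\mathfrak m_x^{k+1})
$$
is surjective, that is, if the osculating space $\mathbb P(\operatorname{Im} j^k_x)$ is as large as possible. Write $s(\mathscr L,x)$ for the largest such $k$.

Conditions on the osculating spaces at all points can be very restrictive. Fulton, Kleiman, Piene and Tai [FKPT] characterized the Veronese embeddings in this way. David Perkinson [Per] classified the smooth toric surfaces and threefolds on which $s(\mathscr L,x)$ is constant. For complete linear series, Anders Lundman extended this classification to all dimensions in terms of Cayley polytopes (Definition 2.3).

**Theorem 1.1** ([Lun, Theorem 1.2]). *Let $(X,\mathscr L)$ be a smooth polarized toric variety of dimension $n$ with polytope $P$, and let $k\ge1$ be an integer. The following are equivalent.*

1. *At every point of $X$, the bundle $\mathscr L$ is $k$-jet spanned and is not $(k+1)$-jet spanned.*
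2. *All edges of $P$ have lattice length at least $k$, and $P\cong[P_0*P_1]^k$ for some lattice polytopes $P_0,P_1\subset\mathbb R^{n-1}$.*

**Remark 1.2.** Nothing is lost by assuming $k\geq 1$. For $k=0$ both conditions fail, because $\mathscr L$ is very ample and $[P_0*P_1]^0$ lies in a hyperplane.

A second measure of local positivity is Demailly's Seshadri constant $\epsilon(X,\mathscr L;x)$. Atsushi Ito [Ito15] proved that on a polarized toric variety it equals $1$ at a very general point exactly when $P\cong[P_0*P_1]^1$. Lundman deduced from Theorem 1.1 the following higher order version for smooth varieties.

**Corollary 1.3** ([Lun, Corollary 1.6]). *The conditions of Theorem 1.1 are also equivalent to each of the following.*

3. *$s(\mathscr L,x)=k$ when $x$ is a torus fixpoint or a general point.*
4. *$\epsilon(X,\mathscr L;x)=k$ for all $x\in X$.*
5. *$\epsilon(X,\mathscr L;x)=k$ when $x$ is a torus fixpoint or a general point.*

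The only earlier proof of Theorem 1.1 that we know is the one in [Lun]. It uses Perkinson's criterion to obtain a polynomial of degree $k+1$ vanishing on the lattice points of $P$, and proceeds by induction on the dimension. A slicing argument reduces to the case where all facets are Cayley polytopes. A comparison of their Cayley structures then removes long edges, permits a rescaling to $k=1$, and removes triangular faces. The remaining case is a computation with quadrics.

The proof given here needs neither the criterion, nor the induction, nor any of these reductions. It looks only at one vertex of $P$ and its neighbours. Suppose that no edge is shorter than $k$ and that $P$ is not a Cayley polytope of order $k$. We show that $P$ then contains a lattice translate $p+\prod_i[0,a_i]$ of each lattice box with $\sum a_i=k+1$. The polynomials $t^p\prod_i(t_i-1)^{a_i}$ are therefore sections, and they supply all terms of degree $k+1$ at the point $(1,\dots,1)$.

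Several ingredients come from earlier work, and we reprove them. Proposition 2.2(1) is due to Sandra Di Rocco [DR], and Lemma 3.1 is essentially [Lun, Lemma 3.5]. The idea of examining the facet at the far end of an edge is also Lundman's. The last step of his proof uses it to find the points $2e_i+e_j$ in $P$, when all edges have length $1$ and there are no triangular faces. Products of binomials are a standard source of sections vanishing at a point of the torus; see [Ito14] and [AI] for related estimates of local positivity by segments in $P$. Our contribution is Lemma 3.2, which produces the boxes for all $k$ and all face structures at once.

## 2. Background

### 2.1. Toric geometry

We work over $\mathbb C$, although the proof of Theorem 1.1 is valid over any algebraically closed field. A smooth polarized toric variety $(X,\mathscr L)$ of dimension $n\ge1$, with $\mathscr L$ ample, corresponds to a *smooth* polytope $P\subset\mathbb R^n$. This is an $n$-dimensional lattice polytope whose primitive edge directions at each vertex form a basis of $\mathbb Z^n$. Each vertex then lies on exactly $n$ facets, and their primitive normals form a basis of the dual lattice. Each edge at the vertex leaves one of these facets and stays in the other $n-1$. Lengths of edges are always lattice lengths.

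We write $y_1,\dots,y_n$ for the coordinates on $\mathbb R^n$ and put $\Delta=\operatorname{Conv}\{0,e_1,\dots,e_n\}$. For $a\in\mathbb N^n$, where $0\in\mathbb N$, we put $|a|=\sum a_i$.

Given a vertex $v$, an affine automorphism of $\mathbb Z^n$ moves $v$ to $0$ and its edge directions to $e_1,\dots,e_n$. Following [Lun], we then call $P$ *canonically positioned* at $v$. In this position each inequality $y_i\ge0$ defines a facet, and $P$ meets each coordinate axis in an edge.

We use the following standard description of the sections of $\mathscr L$.

**Theorem 2.1** ([CLS, §§2.3, 2.4, 4.3]). *The variety $X$ is covered by charts $U_v\cong\mathbb C^n$, one for each vertex $v$ of $P$. Their origins $x(v)$ are the torus fixpoints, and in each chart the open orbit is $(\mathbb C^*)^n$. If $P$ is canonically positioned at $v$, then in the corresponding coordinates $t_1,\dots,t_n$ and trivialization of $\mathscr L$ on $U_v$,*
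$$
H^0(X,\mathscr L)=\operatorname{span}\{t^m: m\in P\cap\mathbb Z^n\}\subset\mathbb C[t_1,\dots,t_n].
$$

### 2.2. Jets and osculating spaces

At a point $c\in U_v$, the map $j^k_c$ expands a section in the monomials $(t-c)^a=\prod_i(t_i-c_i)^{a_i}$ and discards those with $|a|>k$. Two bounds follow at once.

**Proposition 2.2.** *Let $P$ be canonically positioned at $v$, and let $\ell$ be the length of the shortest edge at $v$.*

1. *We have $s(\mathscr L,c)\ge \ell$ for all $c\in U_v$, with equality for $c=x(v)$.*
2. *If $y_i\le k$ on $P$ for some $i$, then $s(\mathscr L,c)\le k$ for all $c\in U_v$.*

*Proof.* (1) By convexity $\ell\Delta\subseteq P$, so every polynomial of degree at most $\ell$ is a section. If the edge along $e_i$ has length $\ell$, then $t_i^{\ell+1}$ occurs in no section. This gives equality at the origin.

(2) Every section has degree at most $k$ in $t_i$, so $(t_i-c_i)^{k+1}$ occurs in no expansion. ∎

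**Definition 2.3.** For lattice polytopes $P_0,\dots,P_r\subset\mathbb R^{n-r}$ with $r\ge 1$, the associated *Cayley polytope of order $k$* is
$$
[P_0*\dots*P_r]^k=\operatorname{Conv}\big(P_0\times\{0\},\ P_1\times\{ke_1\},\ \dots,\ P_r\times\{ke_r\}\big)\subset\mathbb R^{n-r}\times\mathbb R^r.
$$
It is *strict* if $P_0,\dots,P_r$ have the same normal fan. The sign $\cong$ denotes equivalence under an affine automorphism of $\mathbb Z^n$.

Thus $P\cong[P_0*P_1]^k$ means that, in some affine lattice coordinates, one coordinate takes only the values $0$ and $k$ on the vertices of $P$.

### 2.3. Seshadri constants

The Seshadri constant $\epsilon(X,\mathscr L;x)$ is the infimum of $(\mathscr L\cdot C)/\operatorname{mult}_xC$ over the irreducible curves $C$ through $x$. The next result is used only for Corollary 1.3.

**Theorem 2.4** ([Dem, Theorem 6.4]). *If $\mathscr L$ is an ample line bundle on a smooth projective variety $X$, then for all $x\in X$,*
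$$
\epsilon(X,\mathscr L;x)=\lim_{d\to\infty}\frac{s(d\mathscr L,x)}{d}=\sup_{d\ge1}\frac{s(d\mathscr L,x)}{d}.
$$

## 3. Osculating spaces and Cayley polytopes

Fix an integer $k\ge1$. Theorem 1.1 rests on two lemmas about polytopes. The first detects Cayley polytopes.

**Lemma 3.1.** *Let $P$ be a smooth polytope with all edges of length at least $k$. Let $h$ be a non-constant affine function with integer coefficients such that $0\le h\le k$ on $P$. Then $h(v)\in\{0,k\}$ for every vertex $v$.*

*Proof.* The edge directions at $v$ span $\mathbb R^n$, so $h$ is non-constant on some edge $[v,w]$. This edge has length at least $k$, so $|h(w)-h(v)|\ge k$. Both values lie in $[0,k]$, so they are $0$ and $k$. ∎

The second lemma is the main step. For $a\in\mathbb N^n$ let $B_a=[0,a_1]\times\dots\times[0,a_n]$.

**Lemma 3.2.** *Let $P$ be a smooth, canonically positioned polytope with all edges of length at least $k$. Then at least one of the following holds.*

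- **(A)** *For some non-empty $I\subseteq\{1,\dots,n\}$, the inequality $\sum_{i\in I}y_i\le k$ holds on $P$ and defines a facet.*
- **(B)** *For every $a\in\mathbb N^n$ with $|a|=k+1$, there is a $p\in\{0,e_1,\dots,e_n\}$ such that $p+B_a\subseteq P$.*

*Proof.* Note that $k\Delta\subseteq P$. Assume that (A) fails, and fix $a$ with $|a|=k+1$. Put
$$
S=\{j:a_j>0\},\qquad T=\operatorname{Conv}\big(\{0\}\cup\{(k+1)e_j:j\in S\}\big).
$$
Then $B_a\subseteq T$, so we are done if $T\subseteq P$. Otherwise, after renumbering, $1\in S$ and $(k+1)e_1\notin P$. Hence $ke_1$ is a vertex.

This vertex lies on the facets $y_2=0,\dots,y_n=0$ and on one further facet $F$. Let $u\in\mathbb Z^n$ be the primitive outer normal of $F$. Smoothness gives $u_1=\pm1$, and $0\in P$ forces $u_1=1$. So $F$ is defined by the inequality
$$
y_1+u_2y_2+\dots+u_ny_n\le k .
$$
Since $ke_j\in P$, we have $u_j\le1$ for all $j$.

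Whenever $u_j=1$, the point $ke_j$ lies on $F$ and on the facets $y_l=0$ with $l\ne j$, so it is a vertex. The edge at this vertex that leaves $y_l=0$ stays in the other $n-1$ facets, so its primitive direction is $e_l-u_le_j$. As its length is at least $k$,
$$
ke_j+\lambda(e_l-u_le_j)\in P\qquad\text{if } u_j=1,\quad l\ne j,\quad 0\le\lambda\le k. \tag{$*$}
$$

*Case 1: $u_j=1$ for all $j\in S$.* Since (A) fails, $u_l\le-1$ for some $l$, and $l\notin S$. By $(*)$ with $\lambda=1$, the point $e_l+(k-u_l)e_j$ lies in $P$ for every $j\in S$. Since $e_l\in P$ and $k-u_l\ge k+1$, convexity gives $e_l+T\subseteq P$. Hence $e_l+B_a\subseteq P$.

*Case 2: $u_l\le0$ for some $l\in S$.* Then $l\neq 1$. By $(*)$ with $j=1$ and $\lambda=k$, the point $k(1-u_l)e_1+ke_l$ lies in $P$. The segment joining it to $ke_l$ passes through $ke_1+ke_l$. So $P$ contains all four vertices of the square $kB_{e_1+e_l}$. The vector $b=a-e_1-e_l$ lies in $\mathbb N^n$ and has $|b|=k-1$, so $B_b\subseteq(k-1)\Delta\subseteq\frac{k-1}{k}P$. By convexity,
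$$
B_a=B_{e_1+e_l}+B_b\subseteq\tfrac1kP+\tfrac{k-1}{k}P=P. \qquad ∎
$$

**Proof of Theorem 1.1.** Assume (2). There is a non-constant affine function $h$ with integer coefficients that takes only the values $0$ and $k$ on the vertices of $P$. Position $P$ canonically at an arbitrary vertex $v$. Replacing $h$ by $k-h$ if necessary, we have $h(0)=0$. Then $h=\sum h(e_i)y_i$, where the $h(e_i)$ are non-negative integers, not all zero. So for some $i$ we have $y_i\le h\le k$ on $P$. The two parts of Proposition 2.2 give $s(\mathscr L,c)=k$ for all $c\in U_v$. These charts cover $X$, which proves (1).

Conversely, assume (1). By Proposition 2.2(1) at the fixpoints, all edges of $P$ have length at least $k$. Position $P$ canonically and pick any $c\in(\mathbb C^*)^n$.

Suppose that alternative (B) of Lemma 3.2 holds. For $|a|=k+1$ choose $p$ with $p+B_a\subseteq P$. All exponents of the polynomial
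$$
c^{-p}\,t^p\,(t-c)^a
$$
lie in $p+B_a$, so it is a section. Its $(k+1)$-jet at $c$ is $(t-c)^a$, because $c^{-p}t^p$ takes the value $1$ at $c$. For $|a|\le k$, the polynomial $(t-c)^a$ is itself a section, because $k\Delta\subseteq P$. Thus $\mathscr L$ is $(k+1)$-jet spanned at $c$, contrary to (1).

Hence (A) holds, and for $i\in I$ we get $0\le y_i\le k$ on $P$. By Lemma 3.1, $y_i$ takes only the values $0$ and $k$ on the vertices. So $P\cong[P_0*P_1]^k$. ∎

**Example 3.3.** Take $k=1$ and the hexagon with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(2,2)$, $(1,2)$, $(0,1)$, which defines the del Pezzo surface of degree $6$. At $c=(1,1)$, Case 1 yields the sections $t_2(t_1-1)^2$ and $t_1(t_2-1)^2$, and Case 2 yields $(t_1-1)(t_2-1)$. So $\mathscr L$ is $2$-jet spanned at $c$, although all edges have length $1$.

**Proof of Corollary 1.3.** The implications (1)⇒(3) and (4)⇒(5) are trivial. The proof of (1)⇒(2) used only the fixpoints and one arbitrary point of the open orbit, so it shows (3)⇒(2).

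If (2) holds, then the polytope $dP\cong[dP_0*dP_1]^{dk}$ of $d\mathscr L$ satisfies (2) with $dk$ in place of $k$. So $s(d\mathscr L,x)=dk$ for all $x$ and all $d\ge1$, and Theorem 2.4 gives (4).

Finally assume (5). At a fixpoint $x$, Proposition 2.2(1) gives $s(d\mathscr L,x)=d\,s(\mathscr L,x)$, so $s(\mathscr L,x)=\epsilon(X,\mathscr L;x)=k$. By the same proposition, $s(\mathscr L,x)\ge k$ on all of $X$. At a general point, Theorem 2.4 gives $s(\mathscr L,x)\le\epsilon(X,\mathscr L;x)=k$. This proves (3). ∎

We close with a by-product, which was not used above. Lundman shows that the polytopes of Theorem 1.1 are strict Cayley polytopes when $n\le3$ [Lun, Proposition 3.11]. Alternative (A) gives this for all $n$. The fact may be known in the language of toric Mori theory; compare [BCD].

**Proposition 3.4.** *If the conditions of Theorem 1.1 hold, then $P$ is isomorphic to a strict Cayley polytope of order $k$.*

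*Proof.* We have seen that (A) holds, say with $I=\{1,\dots,r\}$. Put $y_0=k-y_1-\dots-y_r$. The functions $y_0,\dots,y_r$ are non-negative on $P$, have sum $k$, and vanish on distinct facets $F_0,\dots,F_r$. By Lemma 3.1, at each vertex one of them equals $k$ and the others vanish. Hence $P\cong[Q_0*\dots*Q_r]^k$, where $Q_i$ is the non-empty face $P\cap\{y_i=k\}$, viewed in $\mathbb R^{n-r}$ through the last $n-r$ coordinates.

A vertex $v$ of $Q_i$ lies on the $r$ facets $F_j$ with $j\ne i$, and on $n-r$ facets $G_1,\dots,G_{n-r}$ that are not among $F_0,\dots,F_r$. The normal cone of $Q_i$ at $v$ is generated by the normals of $G_1,\dots,G_{n-r}$, restricted to $\mathbb R^{n-r}$.

For $j\ne i$, the edge at $v$ that leaves $F_j$ ends in a vertex $w$ with $y_j(w)>0$. So $w$ is a vertex of $Q_j$, and it lies on the same facets $G_1,\dots,G_{n-r}$. The normal cone of $Q_j$ at $w$ therefore equals that of $Q_i$ at $v$. Since $i$, $j$ and $v$ were arbitrary, all the $Q_i$ have the same normal fan. ∎
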